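# Linear equations and the functoriality of affiliated operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Nayak proved that the quotients of elements of a von Neumann algebra are closed under sum, product, Kaufman inverse and adjoint, and that every unital normal \*-homomorphism extends uniquely to a map preserving these operations. We give a short proof. Each operation is defined by a system of linear equations, and one lemma shows that a normal homomorphism preserves inclusions between the solution spaces of such systems. We also prove their results on closed operators, on Friedrichs and Krein–von Neumann extensions, and on the uniqueness of quotient representations.

## 1. Statement

Throughout, $M\subseteq B(H)$ and $N\subseteq B(K)$ are von Neumann algebras, and $\Phi:M\to N$ is a unital normal \*-homomorphism. We use the definitions of [GN].

An *operator* on $H$ is a linear map from a subspace of $H$ into $H$. We identify it with its graph. It need not be closed or densely defined, and sums and products have their natural domains. Write $n(T)$ for the projection onto $\overline{\ker T}$.

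- The *Kaufman inverse* $T^\dagger$ is the map $Tx\mapsto(1-n(T))x$ on $\operatorname{ran}T$. It equals $T^{-1}$ when $T$ is injective.
- The *adjoint* is defined by: $T^*x=y$ if and only if $y\in\overline{\operatorname{dom}T}$ and $\langle Tz,x\rangle=\langle z,y\rangle$ for all $z\in\operatorname{dom}T$.
- For $A,B\in M$ with $\ker B\subseteq\ker A$, the *quotient* $A/B=AB^\dagger$ is the map $Bu\mapsto Au$. The set of these quotients is $M_{\rm aff}$.
- $M_{\rm MvN}$ is the set of closed operators affiliated with $M$ in the sense of Murray and von Neumann: $U^*TU=T$ for all unitaries $U\in M'$.
- The *strong sum* and *strong product* of closed operators are $\overline{S+T}$ and $\overline{ST}$, whenever these closures are operators.

The main theorem is the following [GN, 4.8–4.16 and 5.5].

**Theorem A.**

1. $M_{\rm aff}$ contains $M$ and is closed under sums, products, Kaufman inverses, adjoints, and closures of closable operators.
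2. The formula $\Phi_{\rm aff}(A/B)=\Phi(A)/\Phi(B)$ defines an extension $\Phi_{\rm aff}:M_{\rm aff}\to N_{\rm aff}$ of $\Phi$. It preserves these five operations, as well as inclusions, injectivity and closability.
3. $\Phi_{\rm aff}$ is the only extension of $\Phi$ that preserves products and Kaufman inverses. The assignment $\Phi\mapsto\Phi_{\rm aff}$ is a functor.

Associativity and the law $(S+T)R=SR+TR$ hold for all operators. So the theorem says in particular that $M_{\rm aff}$ is a right near-semiring, that it is the monoid generated by $M$ and $M^\dagger$, and that $\Phi_{\rm aff}$ is a near-semiring homomorphism.

We also prove the accompanying results [GN, 4.4, 5.4–5.8, 6.5, 6.6 and 7.8].

**Theorem B.**

(a) The following are equivalent: $T\in M_{\rm MvN}$; $T$ is closed and lies in $M_{\rm aff}$; $T=P^{-1}AE^\dagger$ for some $P,A,E\in M$ with $P$ positive and injective and $E$ a projection.

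(b) $\Phi_{\rm aff}$ maps $M_{\rm MvN}$ into $N_{\rm MvN}$, and acts on graph projections by applying $\Phi$ entrywise. This restriction is the unique map $M_{\rm MvN}\to N_{\rm MvN}$ that extends $\Phi$ and preserves strong sums and strong products.

(c) If the numerical range of $T\in M_{\rm aff}$ lies in a closed convex set, so does that of $\Phi_{\rm aff}(T)$. Each of the following properties passes from $T$ to $\Phi_{\rm aff}(T)$: densely defined, bounded, symmetric, positive, accretive, sectorial, self-adjoint, normal.

(d) Let $S\in M_{\rm aff}$ be densely defined and positive. Its Friedrichs and Krein–von Neumann extensions lie in $M_{\rm aff}$, and $\Phi_{\rm aff}$ maps them to the corresponding extensions of $\Phi_{\rm aff}(S)$.

(e) Let $A_i/B_i\in M_{\rm aff}$ and $G_i=\binom{B_i}{A_i}$ for $i=1,2$. Then $A_1/B_1=A_2/B_2$ if and only if there are a right-invertible $C\in M$ and central projections $p,q$ with $p+q=1$ such that $G_1p=G_2Cp$ and $G_2q=G_1Cq$.

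## 2. Previous work and what is new

For $M=B(H)$, the theory of operator ranges and quotients is due to Dixmier [Di], Fillmore and Williams [FW], Kaufman [Ka] and Izumino [Iz]. Theorems A and B are due to Ghosh and Nayak, and I know of no proof other than theirs.

Their proof of Theorem A builds operators in $M$ whose ranges are intersections and preimages of given ranges. From these it computes a numerator and a denominator for a sum and for a product, and it treats the other operations separately. It then checks that $\Phi$ respects every ingredient of these formulas. The route to their Theorem 4.14 passes through thirteen numbered results (3.1–3.5, 3.9, 4.6–4.11 and 4.13), in addition to preliminaries on closed operators.

The contributions of this note are as follows.

- **One lemma replaces that chain.** We let $\Phi$ act on systems of equations. The definition of each operation is already such a system, so no quotient has to be computed. Stability under an operation and its preservation by $\Phi_{\rm aff}$ are proved in the same step.
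- **The closed case needs no double adjoints.** The factorization in B(a) comes from one polar decomposition. It also gives a stronger uniqueness statement in B(b), since [GN, 5.8] assumes in addition that adjoints are preserved.
- **B(d) follows from an explicit formula.** The proof in [GN, §7] uses the Krein transform, a lemma of Krein's extension theory, and the earlier theorem that the Friedrichs extension is affiliated. We need none of these three.

Several ideas are borrowed. The two standard facts (K) and (D) below are also used in [GN], and [GN, 3.5] projects a kernel as in Lemma 1(i) for two particular systems. Our systems are the positive primitive formulas of the model theory of modules [Zi]. Graph projections go back to Stone [St].

Lemma 2 combines the reduction to resolvents [TS] with a square root of the form and the symmetry $S\leftrightarrow S^{-1}$ (see [HS] and its references). Positive extensions of quotients in $B(H)$ were constructed in [IH]. The proofs of B(c) and B(e) are condensed versions of those in [GN].

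We use no result of [GN]. The background needed is the closed graph, spectral and double commutant theorems and the polar decomposition. Part B(e) also uses the comparison theorem for projections.

## 3. The transfer lemma

A *matrix* means a finite rectangular matrix $X$ over $M$, viewed as a map $H^m\to H^n$. Write $\tilde X$ for the matrix over $N$ obtained by applying $\Phi$ to each entry. This operation respects sums, products and adjoints, and it is normal on square matrices.

Let $M'$ act diagonally on each $H^n$. By the double commutant theorem, the matrices are exactly the bounded maps that commute with $M'$. In particular, the factors in the polar decomposition of a matrix are matrices.

**(K)** *The projection $n(X)$ is a matrix, and $\widetilde{n(X)}=n(\tilde X)$.*

Indeed, $(1+kX^*X)^{-1}$ decreases to $n(X)$ as $k\to\infty$, the same holds for $\tilde X$, and $\Phi$ is normal.

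**(D)** (Douglas [Do]; see also [Na].) *If $X,Y$ are matrices with $\operatorname{ran}X\subseteq\operatorname{ran}Y$, then $X=YC$ for a matrix $C$ with $n(Y)C=0$.*

Indeed, let $Cu$ be the unique $v$ with $Yv=Xu$ and $n(Y)v=0$. These equations show that the graph of $C$ is closed and $M'$-invariant. So $C$ is bounded and commutes with $M'$.

A *system* $\sigma$ is a finite set of homogeneous linear equations with coefficients in $M$, in unknowns $x\in H^n$ and auxiliary unknowns $u\in H^m$. It can be written $Z\binom xu=0$ for a matrix $Z$. It *defines* the subspace
$$L(\sigma)=\Big\{x\in H^n:\ Z\tbinom xu=0\text{ for some }u\in H^m\Big\}.$$
We call such subspaces *definable*. Applying $\Phi$ to the coefficients gives a system $\tilde\sigma$, which defines a subspace of $K^n$.

**Lemma 1.**

(i) For each system $\sigma$ there is a matrix $X$ with $L(\sigma)=\operatorname{ran}X$ and $L(\tilde\sigma)=\operatorname{ran}\tilde X$.

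(ii) If $L(\sigma)\subseteq L(\tau)$, then $L(\tilde\sigma)\subseteq L(\tilde\tau)$.

(iii) An operator lies in $M_{\rm aff}$ if and only if its graph is definable.

*Proof.* (i) Let $\pi(x,u)=x$. Then $L(\sigma)=\pi(\ker Z)$ is the range of $X=\pi\,n(Z)$. Likewise $L(\tilde\sigma)$ is the range of $\tilde\pi\,n(\tilde Z)$, which equals $\tilde X$ by (K).

(ii) Choose $X$ for $\sigma$ and $Y$ for $\tau$ as in (i). By (D), $X=YC$. Hence $\tilde X=\tilde Y\tilde C$, and $\operatorname{ran}\tilde X\subseteq\operatorname{ran}\tilde Y$.

(iii) The graph of $A/B$ is defined by $x=Bu,\ y=Au$.

Conversely, let $T$ be an operator with definable graph. By (i), $T=\operatorname{ran}\binom{X_1}{X_2}$ for two rows $X_1,X_2$. Take the polar decomposition $X_1^*=WB$, where $B=(X_1X_1^*)^{1/2}\in M$. Then $X_1=BW^*$ and $X_1W=B$, so $\operatorname{ran}B=\operatorname{ran}X_1=\operatorname{dom}T$. Put $A=X_2W\in M$. Then $TBu=Au$ for all $u$, so $\ker B\subseteq\ker A$ and $T=A/B$. ∎

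By (ii), for a definable subspace $V=L(\sigma)$, the subspace
$$\tilde V:=L(\tilde\sigma)$$
depends only on $V$, and $V\mapsto\tilde V$ preserves inclusions. We may therefore compute $\tilde V$ from **any** system that defines $V$.

## 4. Proof of Theorem A

Let $T=A/B$. Kernels are definable, so Lemma 1(ii) gives $\ker\tilde B\subseteq\ker\tilde A$. The system $x=Bu,\ y=Au$ shows that $\tilde T=\tilde A/\tilde B$. Thus $\Phi_{\rm aff}(T)=\tilde T$ is well defined and preserves inclusions. It extends $\Phi$, because $A=A/1$. It preserves injectivity, because $T$ is injective exactly when $\ker A\subseteq\ker B$.

Now let also $S=C/D$, and put $G=\binom BA$. Each subspace of pairs $(x,y)$ on the left is defined by the system on the right, where $u,v$ are auxiliary.

| Subspace | System |
|---|---|
| $S+T$ | $x=Bu,\quad x=Dv,\quad y=Au+Cv$ |
| $ST$ | $x=Bu,\quad Au=Dv,\quad y=Cv$ |
| $T^*$ | $A^*x=B^*y,\quad n(B^*)\,y=0$ |
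| $\overline T$ (closure of the graph) | $n(G^*)\binom xy=0$ |
| $T^\dagger$ | $x=Au,\quad y=n\big(n(A)B^*\big)Bu$ |

The first two rows are the definitions. The other three are the definitions combined with $(\operatorname{ran}X)^\perp=\ker X^*$, applied respectively to
$$\operatorname{dom}T=\operatorname{ran}B,\qquad T=\operatorname{ran}G,\qquad \ker T=\operatorname{ran}\big(B\,n(A)\big).$$

Lemma 1(iii) now gives part 1.

The table is equally valid over $N$. By (K), applying $\Phi$ to any row gives the same row for $\tilde S$ and $\tilde T$. Hence $\Phi_{\rm aff}$ preserves all five operations. In particular, if $T$ is closable, then the closure of the graph of $\tilde T$ is the operator $\Phi_{\rm aff}(\overline T)$. This proves part 2.

An extension of $\Phi$ that preserves products and Kaufman inverses must send $AB^\dagger$ to $\tilde A\tilde B^\dagger$, so it is $\Phi_{\rm aff}$. The formula in part 2 shows that $\Phi\mapsto\Phi_{\rm aff}$ respects identities and composition. This proves part 3. ∎

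*Remark.* The lattice theorem [GN, 3.10] follows in the same way. By Lemma 1(i) and polar decomposition, the definable subspaces of $H$ are the ranges of elements of $M$. The sum and intersection of $\operatorname{ran}B$ and $\operatorname{ran}D$ are defined by $x=Bu+Dv$ and by $x=Bu=Dv$. So these ranges form a lattice, and $V\mapsto\tilde V$ is a lattice homomorphism. It takes $\operatorname{dom}T$ to $\operatorname{dom}\tilde T$.

## 5. Proof of Theorem B

### (a) Closed operators

A closed operator $T$ lies in $M_{\rm MvN}$ exactly when its graph is $M'$-invariant. Every definable subspace is $M'$-invariant. Conversely, if the graph is closed and invariant, the projection $\chi$ onto it is a matrix, and $T=\ker(1-\chi)$ is definable. By Lemma 1(iii), the first two conditions are equivalent.

Since $E^\dagger$ is the identity on $\operatorname{ran}E$, the graph of $P^{-1}AE^\dagger$ is given by
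$$Py=Ax,\qquad Ex=x. \tag{1}$$
It is therefore closed and definable.

Conversely, let $T\in M_{\rm MvN}$, and let $C,D$ be the two columns of $1-\chi$. Then $T$ is given by $Cx+Dy=0$. Since $T$ is an operator, $D$ is injective. So in the polar decomposition $D=WP$, the positive operator $P\in M$ is injective and $W^*W=1$. Applying $W^*$ and $1-WW^*$, we see that $Cx+WPy=0$ is equivalent to
$$Py=-W^*Cx,\qquad (1-WW^*)Cx=0.$$
This is (1) with $A=-W^*C$ and $E=n\big((1-WW^*)C\big)$. ∎

### (b) Strong operations and uniqueness

If $T=\ker(1-\chi)$ as above, then $\tilde T=\ker(1-\tilde\chi)$. So $\tilde T$ is closed, with graph projection $\tilde\chi$. Strong sums and strong products are preserved by Theorem A(2).

Let $\Psi:M_{\rm MvN}\to N_{\rm MvN}$ be any extension of $\Phi$ that preserves them. Write $T=P^{-1}AE^\dagger$ as in (a). By (a), the operators $P^\dagger=P^{-1}$, $E^\dagger$ and $AE^\dagger$ lie in $M_{\rm MvN}$, and $T$ is obtained from $P^\dagger$, $A$, $E^\dagger$ by two strong products. It therefore suffices to show that $\Psi(B^\dagger)=\tilde B^\dagger$ for $B=P$ and for $B=E$.

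The operator $\Psi(B^\dagger)\tilde B$ is closed, because its left factor is closed and its right factor lies in $N$. So $B^\dagger B=1-n(B)$ gives $\Psi(B^\dagger)\tilde B=1-n(\tilde B)$, that is, $\Psi(B^\dagger)\supseteq\tilde B^\dagger$. It remains to check that each $x\in\operatorname{dom}\Psi(B^\dagger)$ lies in $\operatorname{ran}\tilde B$.

- For $B=P$, the identity $\overline{PP^\dagger}=1$ gives $x=\tilde P\,\Psi(P^\dagger)x$.
- For $B=E$, the identity $E^\dagger+(1-E)=E^\dagger$ gives $(1-\tilde E)x=0$. ∎

### (c) Properties of operators

The numerical range of $T=A/B$ lies in the half-plane $\{z:\operatorname{Re}\lambda z\ge c\}$ if and only if
$$\operatorname{Re}(\lambda B^*A)\ge c\,B^*B.$$
The map $\Phi$ preserves this inequality, and every closed convex subset of $\mathbb C$ is an intersection of closed half-planes. This proves the first assertion. Taking the set to be $\mathbb R$, $[0,\infty)$, the closed right half-plane, or a closed sector gives the symmetric, positive, accretive and sectorial cases.

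Next, $T$ is densely defined exactly when $n(B^*)=0$, and bounded exactly when $A^*A\le cB^*B$ for some $c$. Both conditions are preserved by $\Phi$. Finally, a closed densely defined $T$ is self-adjoint when $T=T^*$, and normal when $T^*T=TT^*$. These identities are preserved by Theorem A. ∎

### (d) The extremal extensions

As in [GN, §7], following Krein [Kr], the Friedrichs extension $S_F$ is the largest positive self-adjoint extension of $S$, and the Krein–von Neumann extension $S_K$ is the smallest. The order is the usual one: $S_1\le S_2$ if and only if $(1+S_2)^{-1}\le(1+S_1)^{-1}$. The next lemma constructs both extensions.

For $A,B\in M$ with $B^*A\ge0$, put
$$\mathcal Z(A,B)=\{Z\in B(H):\ 0\le Z\le1,\ \ Z(A+B)=B\}.$$
Let $R=(B^*A)^{1/2}$, let $\Pi$ be the projection onto the closure of $\operatorname{ran}\binom BR$, and let $z(A,B)=\Pi_{11}$ be its upper left entry. Since $1-\Pi$ is the kernel projection of the row $(B^*\ \ R)$, fact (K) gives
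$$z(A,B)\in M,\qquad \Phi\big(z(A,B)\big)=z(\tilde A,\tilde B). \tag{2}$$

**Lemma 2.** The least element of $\mathcal Z(A,B)$ is $z(A,B)$, and the greatest is $1-z(B,A)$.

*Proof.* Since $\langle Au,Bv\rangle=\langle Ru,Rv\rangle$, the vector $(Au,-Ru)$ is orthogonal to every $(Bv,Rv)$. Hence
$$\Pi\big((A+B)u,\,0\big)=(Bu,Ru),$$
and so $\Pi_{11}\in\mathcal Z(A,B)$.

Let $Z\in\mathcal Z(A,B)$ and $h,u\in H$, and put $w=(A+B)u$. Then $Zw=Bu$ and $\langle Zw,w\rangle=\|Bu\|^2+\|Ru\|^2$. Therefore
$$0\le\langle Z(h-w),h-w\rangle=\langle Zh,h\rangle-\|h\|^2+\|(h,0)-(Bu,Ru)\|^2 .$$
The infimum of the last term over $u$ is $\|(1-\Pi)(h,0)\|^2=\|h\|^2-\langle\Pi_{11}h,h\rangle$. Thus $\Pi_{11}\le Z$.

Finally, $A^*B=B^*A\ge0$, and $Z\mapsto1-Z$ is an order-reversing bijection from $\mathcal Z(B,A)$ onto $\mathcal Z(A,B)$. ∎

Now let $S=A/B$ be densely defined and positive, so that $B^*A\ge0$. By the spectral theorem, positive self-adjoint operators $S'$ correspond bijectively to injective positive contractions $Z$, through
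$$Z=(1+S')^{-1},\qquad S'=(1-Z)/Z.$$
The inclusion $S\subseteq S'$ says exactly that $Z(A+B)=B$. Moreover, every $Z\in\mathcal Z(A,B)$ is injective, since it is self-adjoint and its range contains the dense subspace $\operatorname{ran}B$.

So the positive self-adjoint extensions of $S$ correspond to the elements of $\mathcal Z(A,B)$, with the order reversed. Lemma 2 gives
$$S_F=\big(1-z(A,B)\big)\big/z(A,B),\qquad S_K=z(B,A)\big/\big(1-z(B,A)\big).$$
By (c), the same formulas apply to $\tilde S=\tilde A/\tilde B$. Now (2) proves (d). ∎

### (e) Uniqueness of the quotient representation

The equality $A_1/B_1=A_2/B_2$ says that $\operatorname{ran}G_1=\operatorname{ran}G_2$.

Suppose that $C,p,q$ exist. Since $C$ is surjective and commutes with $p$ and $q$, we have $\operatorname{ran}G_1p=\operatorname{ran}G_2p$ and $\operatorname{ran}G_1q=\operatorname{ran}G_2q$. Adding these gives $\operatorname{ran}G_1=\operatorname{ran}G_2$.

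Conversely, suppose that the ranges agree, and put $e_i=n(G_i)$. The comparison theorem [KR, 6.2.7] gives central projections $p,q$ with $p+q=1$, $e_2p\precsim e_1p$ and $e_1q\precsim e_2q$. We work in $Mp$ and $Mq$ separately, exchanging the indices in the latter. It then suffices to find a right-invertible $C$ with $G_1=G_2C$, given a partial isometry $W\in M$ with $WW^*=e_2$ and $W=We_1$.

By (D), $G_1=G_2X$ and $G_2=G_1Y$ with $X,Y\in M$ and $e_2X=e_1Y=0$. Then $G_2Xe_1=0$ and $G_2XY=G_2(1-e_2)$. Since $G_2$ is injective on $\operatorname{ran}(1-e_2)$, it follows that $Xe_1=0$ and $XY=1-e_2$.

Put $C=X+W$. We have $G_2W=0$, $XW^*=0$ and $WY=0$. Hence
$$G_2C=G_1,\qquad C(Y+W^*)=XY+WW^*=1. \qquad ∎$$
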